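\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.65in, textwidth=6.71in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{ThreeRemarks}{Three Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Counting the odd coefficients of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murty, Murty, and Shorey proved that $\tau(n)=\alpha$ has finitely many solutions for each odd $\alpha$. We prove unconditionally that the number of solutions is $O(|\alpha|^{\eps})$ on average: only $O(X^{1+\eps})$ integers $n$ have $\tau(n)$ odd and $|\tau(n)|\leq X$. We also prove that only $O(X^{0.99})$ primes $\ell\leq X$ occur as $|\tau(n)|$ with $n\leq \exp(X^{1/12})$. Both results hold for every newform of weight at least $12$ with integer coefficients and trivial residual mod $2$ Galois representation. They follow from a theorem on integral points. For odd $r\geq 11$, the curves $y^2=x^r+\alpha$ with $0<|\alpha|\leq X$ have $O(X^{1+\eps})$ integral points altogether, with no restriction on their height.
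\end{abstract}
\maketitle

\section{Introduction and statement of results}

Ramanujan's tau-function is defined by
\[
\Delta(z)=\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24},\qquad q:=e^{2\pi i z}.
\]
Deligne's theorem tells us how large these coefficients can be. Much less is known about how small they can be, and Lehmer's question \cite{Lehmer} whether one of them vanishes is still open.

Odd values are more accessible. Murty, Murty, and Shorey \cite{MMS} proved that there is a constant $C$ for which
\begin{equation}\label{MMSbound}
\tau(n)=\alpha \text{ is odd}\quad\Longrightarrow\quad \log n\ll |\alpha|^{C}.
\end{equation}
Balakrishnan, Craig, Ono, and Tsai \cite{BCOT} reduced the equation $\tau(n)=\alpha$ to the determination of integral points on explicit curves, and they excluded many small primes $\alpha=\pm\ell$. Bennett, Gherga, Patel, and Siksek \cite{BGPS} then excluded every power of an odd prime $\ell<100$.

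These works treat one value, or one prime, at a time. The expectation behind them, recorded in \cite{BCOT}, is statistical: for a typical $\alpha$ there should be no solution. Xiong \cite{Xiong} used the congruence modulo $23$ to show that the primes of the form $|\tau(n)|$ have relative density at most $2/11$. Assuming the $abc$ Conjecture, Angdinata et al.\ \cite{ABC} showed that there are $O(X^{13/22})$ such primes up to $X$. The role of $abc$ is to bound $n$ by a power of $\alpha$. Without it, one must count solutions throughout the exponentially long range left open by (\ref{MMSbound}). Our first theorem does this.

\begin{thm}\label{Tau}
For $X\geq 2$ and $\eps>0$, the following are true.
\begin{enumerate}
\item We have
\[
\#\{n\geq 1\ :\ \tau(n) \text{ is odd and } |\tau(n)|\leq X\}\ll_{\eps}X^{1+\eps}.
\]
\item At most $O(X^{0.99})$ primes $\ell\leq X$ satisfy $|\tau(n)|=\ell$ for some $n\leq\exp(X^{1/12})$.
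\end{enumerate}
\end{thm}

By (1), if the odd values are listed with multiplicity in order of absolute value, then the $j$th has size $\gg j^{1-\eps}$. The bound (\ref{MMSbound}) only gives a power of $\log j$.

Nothing here is special to $\Delta$. Following \cite{BCOT}, we say that a newform of level $N$ with integer coefficients has \emph{trivial residual mod $2$ Galois representation} if $a_f(p)$ is even for all primes $p\nmid 2N$.

\begin{thm}\label{General}
Let $f=\sum_{n\geq1}a_f(n)q^n\in S_{2k}(\Gamma_0(N))\cap\Z[[q]]$ be a newform of weight $2k\geq 12$ with trivial residual mod $2$ Galois representation. Then both parts of Theorem~\ref{Tau} hold for $a_f(n)$, with implied constants that also depend on $f$.
\end{thm}

The difficult coefficients are $a_f(p^2)=a_f(p)^2-p^{2k-1}$. They are controlled by the following theorem, which is the main result of the paper.

\begin{thm}\label{Points}
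Let $r\geq 11$ be odd. For $X\geq2$ and $\eps>0$, the following are true.
\begin{enumerate}
\item We have
\[
\#\{(x,y)\in\Z^2\ :\ 0<|y^2-x^r|\leq X\}\ll_{r,\eps}X^{1+\eps}.
\]
\item At most $O_r(X^{0.99})$ of these pairs have $x\leq\exp(X^{1/12})$.
\end{enumerate}
\end{thm}

\begin{ThreeRemarks}\ \newline
(i) The classical approach to (1) is through class groups. Let $r_0$ be a prime factor of $r$, and let $\omega(\alpha)$ be the number of prime factors of $\alpha$. Evertse and Silverman \cite[Theorem 1]{ES} proved that
\begin{equation}\label{ESbound}
\#\{(x,y)\in\Z^2: y^2=x^r+\alpha\}\leq C_r^{1+\omega(\alpha)}\cdot\#\mathrm{Cl}(\Q(\sqrt{\alpha}))[r_0]\ll|\alpha|^{1/2+\eps}.
\end{equation}
This gives $X^{3/2+\eps}$ in (1), and averaged bounds for torsion, such as those in \cite{EPW}, lower the exponent somewhat. To reach $1+\eps$ in this way, one needs the $r_0$-torsion to be $O(X^{\eps})$ on average. That is classical for $r_0=3$, but to our knowledge it is open for $r_0=11$, the case of $\Delta$. We use only the trivial bound for class numbers.

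\smallskip\noindent
(ii) These results fall short of an unconditional proof that $\tau$ misses almost all primes. That would follow from any exponent less than $1$ in Theorem~\ref{Points}~(1), and our argument stops exactly at $1$ (see the remark that ends Section~\ref{Large}). By Theorem~\ref{Tau}~(2) and (\ref{MMSbound}), it remains to treat the $n$ with $X^{1/12}<\log n\ll X^{C}$.

\smallskip\noindent
(iii) The exponents $0.99$ and $1/12$ have not been optimized.
\end{ThreeRemarks}

Theorem~\ref{Points} rests on gap principles that compare points on \emph{different} curves $y^2=x^r+\alpha$. To each point we attach a real number, and we show that few points of comparable height can have these numbers close together. For moderate heights the number is the fractional part of $\sqrt{x}$. For large heights it is an algebraic integer of size $O(X^{1/4})$, which is produced by a dihedral descent. In each case we construct a polynomial that vanishes to high order at all the points of a cluster, and then we bound the number of such zeros.

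Several familiar ideas enter. Gap principles for points of comparable height on one curve go back to Mumford \cite{Mumford}. We construct our polynomials by the real determinant method of Bombieri and Pila \cite{BP}, applied to points near a variety as in work of Elkies \cite{Elkies} and Heath-Brown \cite{HBpowers}. In Section~\ref{Large} we combine it with exact vanishing conditions of Thue--Siegel--Dyson type (see \cite{Bombieri}). The zero estimate follows the pattern of those of Philippon \cite{Philippon} and Faltings \cite{Faltings}.

Section~\ref{Tools} contains two general lemmas. Sections~\ref{Moderate} and \ref{Large} count the points of moderate and large height, and Section~\ref{Proofs} completes the proofs.

\subsection*{Notation}
Throughout, $r\geq11$ is odd, $X$ is large, and implied constants may depend on $r$. We write $t_+:=\max(t,0)$. A \emph{solution} is a pair of positive integers $(x,y)$ for which $\alpha:=y^2-x^r$ satisfies $0<|\alpha|\leq X$. It is \emph{primitive} if no prime $p$ has $p^2\mid x$ and $p^r\mid y$. Two solutions with the same ratio $y^2/x^r$ differ by a scaling $(x,y)\mapsto(m^2x,m^ry)$ with $m\in\Q$. Hence a primitive solution is determined by $y^2/x^r$.

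\section{Auxiliary polynomials and their zeros}\label{Tools}

\subsection{Small integer combinations}
We use the determinant method in the following form.

\begin{lem}\label{Small}
Let $f_1,\dots,f_M$ be linearly independent, square-summable real sequences, indexed by $\nu$, with $|f_j(\nu)|\leq e^{b_j-w_\nu}$. For every real $Y$, some nonzero integer combination $f$ of the $f_j$ satisfies
\[
\log\|f\|_2\leq \log M+\frac1M\sum_{j}b_j-Y+\frac1M\sum_{\nu}\Big((Y-w_\nu)_++e^{-2|Y-w_\nu|}\Big).
\]
\end{lem}

\begin{proof}
Let $V$ be the covolume of the lattice spanned by the $f_j$. By the Cauchy--Binet formula, $V^2$ is the sum of the squares of the $M\times M$ minors of $(f_j(\nu))$. Hadamard's inequality gives
\[
V^2\leq M^Me^{2\sum b_j}\sum_{\#\mathcal S=M}\ \prod_{\nu\in\mathcal S}e^{-2w_\nu}
\leq M^Me^{2\sum b_j-2MY}\prod_\nu\big(1+e^{2(Y-w_\nu)}\big).
\]
Minkowski's theorem provides $f\neq0$ with $\|f\|_2\leq\sqrt M\,V^{1/M}$. We conclude by using the inequality $\frac12\log(1+e^{2t})\leq t_++e^{-2|t|}$.
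\end{proof}

\subsection{A zero estimate}
Let $\cP\to\cC$ be a $\PP^2$-bundle over a smooth complex projective curve. Write $\phi$ for the class of a fiber and $\xi$ for the class of $\mathcal O(1)$. We assume that $\xi$ is nef and $\xi^3=0$. Let $\cL$ be a line bundle of class $W\xi+I\phi$, where $W,I\geq1$. Then $\cL$ is nef, and
\begin{equation}\label{Degrees}
\cL\cdot\xi^2=I,\qquad \cL^2\cdot\xi=2WI,\qquad \cL^3=3W^2I.
\end{equation}
For a section $F$ of $\cL$, let $\ord_PF$ be the order of vanishing at $P$ of the restriction of $F$ to the fiber through $P$.

Let $\cU\subset\cP$ be Zariski open. We assume that $\cL$ carries two global first order differential operators whose underlying vector fields are tangent to the fibers, and span the tangent space of the fiber at each point of $\cU$. A \emph{derivative of order $h$} of $F$ is the result of applying a word of length $h$ in these operators. For $P\in\cU$, we have $\ord_PF\geq h$ if and only if all derivatives of order less than $h$ vanish at $P$.

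\begin{lem}\label{Zero}
Let $F\neq0$ be a section of $\cL$. Suppose that $G\cdot\xi^2\geq1$ for every component $G$ of $\dv F$ that meets $\cU$. Then the following are true.
\begin{enumerate}
\item Every irreducible surface in $\{P\in\cU:\ord_PF>I\}$ lies in a fiber.
\item Let $J$ be an integer with $2I\leq J\leq W$ and $J^2>4WI$, and put $\cB:=\{P\in\cU:\ord_PF\geq J\}$. Call an irreducible curve in $\cB$ \emph{exceptional} if its closure $\Gamma$ has $\Gamma\cdot\xi=0$. Then the points $P\in\cU$ with $\ord_PF\geq2J$ that lie on no exceptional curve are contained in at most $11IW^2/J^2$ fibers.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{Degrees}) and the nefness of $\xi$, the multiplicities of the components of $\dv F$ that meet $\cU$ add up to at most $I$. A component that is not a fiber meets a general fiber in a reduced curve. At its general point $P$, the order $\ord_PF$ therefore equals its multiplicity. This proves (1).

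For (2), we first remove from $\cU$ the at most $I$ fibers on which $F$ vanishes. By (1), we then have $\dim\cB\leq1$. Let $Z$ be the part of $\dv F$ whose components meet $\cU$. A general linear combination $F'$ of the derivatives of order at most $I$ vanishes on no component of $Z$. Thus $\Sigma:=Z\cdot\dv F'$ is an effective $1$-cycle, which is cut out on $\cU$ by $F=F'=0$. Nefness gives
\[
\Sigma\cdot\xi\leq2WI\qquad\text{and}\qquad\Sigma\cdot\cL\leq3W^2I.
\]

Let $\Gamma$ be the closure of an irreducible curve in $\cB$. Along this curve we have $\ord_P F'\geq J-I\geq J/2$, so $\Gamma$ is a component of $\Sigma$. Suppose that $\Gamma$ dominates $\cC$. Its multiplicity in $\Sigma$ can be computed on a general fiber, and so is at least $J^2/2>2WI$. This forces $\Gamma\cdot\xi=0$. Suppose instead that $\Gamma$ lies in a fiber with local equation $t$. Then $\Gamma\cdot\xi\geq1$, and its multiplicity is at least the length of $\mathcal O_{\cP,\Gamma}/(F,F',t)$, which is at least $J/2$. There are at most $4WI/J$ curves of this second kind.

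It remains to count the isolated points $P$ of $\cB$ with $\ord_PF\geq2J$. Let $\Sigma'$ be the part of $\Sigma$ whose components meet $\cU\setminus\cB$. A general linear combination $F''$ of the derivatives of order less than $J$ vanishes on no component of $\Sigma'$. Near $P$, the cycle $\Sigma'$ is the complete intersection $F=F'=0$. Its local intersection number with $\dv F''$ is therefore the length of $\mathcal O_{\cP,P}/(F,F',F'')$. All three sections vanish to order at least $J$ on the fiber, so this length is at least $J^2/2$. Hence there are at most $6W^2I/J^2$ such points. The total number of fibers is at most $I+4WI/J+6W^2I/J^2\leq 11IW^2/J^2$.
\end{proof}

\section{Integral points of moderate height}\label{Moderate}

In this section we prove the following estimate.

\begin{prop}\label{ModerateCount}
There are $O(X^{0.985})$ primitive solutions with $x\leq\exp(X^{1/12})$.
\end{prop}

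We attach to a solution the integer $v:=\lfloor\sqrt x\rfloor$ and the real numbers $z:=\sqrt x-v$ and $\sigma:=1/\sqrt x$. Then
\begin{equation}\label{Substitution}
x=\sigma^{-2},\qquad y=\sigma^{-r}(1+\alpha\sigma^{2r})^{1/2},\qquad v=\sigma^{-1}-z.
\end{equation}
Read formally, (\ref{Substitution}) embeds $\Z[x,y,v]$ in $\Q[z,\alpha]((\sigma))$. The \emph{pole order} of a polynomial is that of its expansion at $\sigma=0$. The embedding respects weights if $x,y,v$ have weights $2,r,1$ and $\sigma,z,\alpha$ have weights $-1,1,2r$.

\subsection{Polynomials with small pole order}
The extra variable $v$ allows for polynomials whose weight is much larger than their pole order.

\begin{lem}\label{Basis}
Let $u\geq r$ and $a\geq0$ be integers with $u+a\leq W$. There is a weighted homogeneous $F_{u,a}\in\Z[x,y,v]$ of weight $u+a$ whose expansion has the following properties.
\begin{enumerate}
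\item It has pole order $u$ and degree $a$ in $z$. The coefficient of $\sigma^{-u}z^a$ is a nonzero constant.
\item The coefficient of each monomial $\sigma^iz^{a'}\alpha^c$ has absolute value at most $2^c(12W)^W$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t:=\alpha\sigma^{2r}$. We consider series $g=\sigma^{-j}\sum_c h_ct^c$ with $4^ch_c\in\Z$, and we set $\|g\|:=\sum_c|h_c|2^{-c}$. This norm is submultiplicative. The series $(1+t)^{\pm1/2}$ are of this type, and both have norm at most $\sqrt2$.

For such a $g$ there is a $P\in\Q[x,y]$, homogeneous of weight $j$, for which $2^jP$ has integer coefficients, $P-g$ has pole order at most $u$, and $\|P-g\|\leq2\|g\|$. Indeed, for even $j$ we take the sum of the terms $h_c\alpha^cx^{(j-2rc)/2}$ with $j-2rc>u$, where $\alpha=y^2-x^r$. For odd $j$ we write $\sum h_ct^c=(1+t)^{1/2}\sum h'_ct^c$, and we take the sum of the terms $h'_c\alpha^cyx^{(j-r-2rc)/2}$ with $j-2rc>u$.

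Let $g_0=P_0$ be $x^{u/2}$ or $yx^{(u-r)/2}$, according to the parity of $u$. For $m\geq1$, apply the preceding step to $\sum_{l<m}\binom ml g_l\sigma^{l-m}$, which has weight $u+m$. This gives a polynomial $P_m$ and a series $g_m$ of pole order at most $u$ with
\[
P_m=\sum_{l\leq m}\binom ml g_l\sigma^{l-m},\qquad \|g_m\|\leq2\sum_{l<m}\binom ml\|g_l\|.
\]
Since $e^{1/3}-1<1/2$, induction shows that $\|g_m\|\leq2\cdot3^mm!$. As $-v=z-\sigma^{-1}$, binomial inversion gives
\[
\sum_{m=0}^a\binom am P_m\cdot(-v)^{a-m}=\sum_{m=0}^a\binom am g_mz^{a-m}.
\]
We let $F_{u,a}$ be $2^{u+a}$ times this polynomial.
\end{proof}

\subsection{The auxiliary polynomial}
We use two sets of parameters:
\[
(L,S_0,\theta,Y)=\begin{cases}(0.48,\ 0.48,\ 1/80,\ 1/20)&\text{in Case A},\\ (0.98,\ 10^5,\ 1/10,\ 3/10)&\text{in Case B}.\end{cases}
\]
With $b:=1/22$, put
\[
\mathcal T:=\frac1{24b}\left(\frac{(Y+b)^4}{(L+b)(1-b/S_0)}-\frac{Y^4}{L}\right),\qquad E:=\theta-Y+\frac{2\mathcal T}{\theta(1-\theta/S_0)}.
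\]
Direct evaluation gives
\begin{equation}\label{Evalues}
E<-0.0131\ \text{ in Case A},\qquad E<-0.096\ \text{ in Case B}.
\end{equation}

We fix a large integer $I$ and a small $\eta>0$, both depending only on $r$. Put $\Lambda:=\log(8X)$. Given $T\leq\exp(X^{1/12})$, define $S$ by $e^{S\Lambda}=\sqrt T/4$. We suppose that $S\geq S_0$, and we put $W:=\lfloor SI/\theta\rfloor$. Thus $38I\leq W\ll X^{1/12}$. A \emph{cluster} is the set of primitive solutions with
\[
T\leq x\leq T^{1+\eta}\qquad\text{and}\qquad|z-z_0|\leq e^{-L\Lambda}/4,
\]
for a given $z_0\in[0,1]$.

\begin{lem}\label{AuxOne}
For each cluster there is a nonzero $F\in\Z[x,y,v]$ with the following properties.
\begin{enumerate}
\item Its monomials have weight at most $W$, its pole order is at most $I$, and it has no factor $y^2-x^r-\alpha_0$ with $\alpha_0\in\C$.
\item For every solution in the cluster, the polynomial $F(\lambda^2x,\lambda^ry,\lambda v+\kappa)$ in $\lambda$ and $\kappa$ vanishes at $(\lambda,\kappa)=(1,0)$ to order greater than $I$ in Case A, and greater than $W/100$ in Case B.
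\end{enumerate}
\end{lem}

\begin{proof}
Consider the polynomials $(y^2-x^r)^cF_{u,a}$ with $r\leq u\leq I$ and $u+a+2rc\leq W$. By Lemma~\ref{Basis}~(1) they are linearly independent. Their number is
\[
M=(1+O(1/I))\frac{W^3-(W-I)^3}{12r}\geq(1+O(1/I))\frac{IW^2}{4r}\Big(1-\frac{\theta}{S_0}\Big).
\]
Multiply their expansions by $\sigma^I$, and substitute
\[
z=z_0+e^{-L\Lambda}z_1,\qquad\alpha=4Xz_2,\qquad\sigma=e^{-S\Lambda}z_3.
\]
The solutions in the cluster have $|z_1|,|z_2|,|z_3|\leq1/4$. By considering weights, we see that the resulting power series only involve monomials $z_1^az_2^cz_3^i$ with $a+2rc\leq W+i$. By Lemma~\ref{Basis}~(2), the coefficient of such a monomial is at most $(24W)^We^{-w}$ in absolute value, where $w:=\Lambda(La+Si-c)$.

We apply Lemma~\ref{Small} with $YW\Lambda$ in place of $Y$. Use the variables $a':=a/W$, $c':=2rc/W$, and $i':=Si/W$, whose mesh is $O(1/I)$. Since $1/(2r)\leq b$ and $S\geq S_0$, we obtain
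\[
\sum(YW\Lambda-w)_+\leq(1+O(1/I))\,W\Lambda\cdot\frac{W^3}{2rS}\iiint(Y-La'-i'+bc')_+\,da'\,dc'\,di',
\]
where the integral is over $a',i'\geq0$ and $0\leq c'\leq1-a'+i'/S_0$. This integral equals $\mathcal T$. To see this, drop the condition $c'\geq0$ and substitute $c'=1-a'+i'/S_0-c''$, which gives the first term of $\mathcal T$. Since $Y\leq L$, the region $c'<0$ contributes $Y^4/(24bL)$.

The sum of $e^{-2|YW\Lambda-w|}$ is $O(IW^2)=O(M)$. This is because each $i$ contributes $O((W+i)^2)$ terms, and $w-YW\Lambda\geq i$ once $i$ exceeds a constant multiple of $I$. Lemma~\ref{Small} and the Cauchy--Schwarz inequality now give a nonzero $F$ with
\begin{equation}\label{SupOne}
\log|\sigma^IF|\leq\big(E-\theta+O(1/I)\big)W\Lambda+W\log W+O(W)
\end{equation}
whenever $|z_1|,|z_2|,|z_3|\leq3/4$.

The ring $\Z[x,y,v]$ is free over $\Z[\alpha]$. Divide $F$ by the greatest common divisor $C(\alpha)$ of its coordinates; the quotient satisfies (1). Since $\deg C\leq W\leq X/4$, some circle $|\alpha|=\rho$ with $2X\leq\rho\leq3X$ has distance at least $1$ from every root of $C$. On this circle $|C|\geq1$. By the maximum principle, the quotient, which we again call $F$, satisfies (\ref{SupOne}) for $|z_1|,|z_2|,|z_3|\leq1/2$.

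Now take a solution in the cluster. The substitution in (2) replaces $(z,\alpha,\sigma)$ by $(\lambda z-\kappa,\lambda^{2r}\alpha,\sigma/\lambda)$. This point stays in the smaller polydisc if $|\lambda-1|$ and $|\kappa|$ are at most a small constant times $e^{-L\Lambda}$. Moreover,
\[
\log|\sigma/\lambda|^{-I}\leq(1+\eta)\theta W\Lambda+O(\Lambda+I).
\]
For $I$ large, $\eta$ small, and $X$ large, Cauchy's inequality bounds the Taylor coefficients of order $h\leq W$ by
\[
\exp\big((E+10^{-4})W\Lambda+W\log W+hL\Lambda\big).
\]
These coefficients are integers, so they vanish when the exponent is negative.

We shall use Case A only for $S\leq10^5$, and we make this restriction part of that case. Then $W=O(1)$, and $h\leq I$ gives $hL\leq SI\leq0.0125(W+1)$. In Case B we have $\log W\leq\Lambda/12+O(1)$, and $h\leq W/100$ gives $hL\leq0.0098W$. In both cases (\ref{Evalues}) shows that the exponent is negative.
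\end{proof}

\subsection{The zeros of the auxiliary polynomial}\label{Model}
Let $\cC$ be the smooth projective model of $y_1^2=x_1^r+1$. It has positive genus and a single point $\infty$ at infinity, where $s:=y_1/x_1^{(r-1)/2}$ has a simple pole. Let $\mathcal E$ be the vector bundle on $\cC$ with basis $1,\lambda,v$ away from $\infty$, and basis $1,\lambda,v-s\lambda$ near $\infty$. It is a successive extension of trivial line bundles. Hence, on $\cP:=\operatorname{Proj}\operatorname{Sym}\mathcal E$, the class $\xi$ is nef and $\xi^3=0$.

Where the section $1$ does not vanish, $\lambda$ and $v$ are affine coordinates on the fibers over $\cC\setminus\{\infty\}$. Let $\cU$ be the part of this chart with $\lambda\neq0$. The map
\[
(x_1,y_1,\lambda,v)\longmapsto(x,y,v)=(\lambda^2x_1,\lambda^ry_1,v)
\]
is a finite \'etale map from $\cU$ onto $\{y^2\neq x^r\}$. It satisfies $\alpha=\lambda^{2r}$, and $y^2/x^r$ is constant on each fiber. The operators $\partial_v$ and $\lambda\partial_\lambda+v\partial_v$ are globally defined, and they span the tangent spaces of the fibers on $\cU$.

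Near $\infty$, a branch of $\sqrt{x_1}$ differs from $s$ by a regular function. Thus the polynomial $F$ of Lemma~\ref{AuxOne} pulls back to a section of $\mathcal O(W)\otimes\mathcal O_{\cC}(I\infty)$. Lemma~\ref{AuxOne}~(2) is a lower bound for $\ord_PF$ at the points $P$ above the solutions in the cluster.

\begin{lem}\label{NoExceptional}
Every irreducible curve $\Gamma\subset\cP$ that meets $\cU$ has $\Gamma\cdot\xi\geq1$. Moreover, $F$ satisfies the hypothesis of Lemma~\ref{Zero}.
\end{lem}

\begin{proof}
Suppose that $\Gamma\cdot\xi=0$. Then $\Gamma$ dominates $\cC$ and misses the divisor of the section $1$. On its normalization, $\lambda$ is regular and hence is a nonzero constant. Furthermore, $v$ is regular away from the points above $\infty$, and $v-s\lambda$ is regular at those points. The trace of $v$ is then a function on $\cC$ whose only pole is a simple pole at $\infty$. This is impossible in positive genus.

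Let $G$ be a component of $\dv F$ that meets $\cU$. By Lemma~\ref{AuxOne}~(1), the function $\lambda$ is not constant on $G$. Hence some surface $\lambda=\lambda_0$, which has class $\xi$, cuts $G$ in a $1$-cycle with a component meeting $\cU$. Therefore $G\cdot\xi^2\geq1$.
\end{proof}

For the smallest heights we also need to count points on curves.

\begin{lem}\label{Curves}
Let $\Gamma\subset\C^3$ be an irreducible curve of degree at most $C$. The number of solutions with $x\leq X^C$ and $(x,y,v)\in\Gamma$ is $O_{C,\eps}(X^{1/2+\eps})$.
\end{lem}

\begin{proof}
If $\alpha=y^2-x^r$ is constant on $\Gamma$, then we use (\ref{ESbound}). Suppose that it is not constant. We claim that $x$ and $y$ do not both lie in $\C(\alpha)$. If they did, we could write $x=A_1/A_3^2$ and $y=A_2/A_3^r$ with nonzero $A_i\in\C[\alpha]$ and $\gcd(A_3,A_1A_2)=1$. Then
\[
A_2^2=A_1^r+\alpha A_3^{2r}.
\]
A common root of $A_1$ and $A_2$ would be a double root of $\alpha A_3^{2r}$, so the three terms are coprime. Let $\delta\geq1$ be the largest of their degrees. The Mason--Stothers theorem gives $\delta\leq\deg(A_1A_2A_3)\leq(\frac1r+\frac12+\frac1{2r})\delta$, which is absurd.

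Choose $w\in\{x,y\}$ outside $\C(\alpha)$. The pair $(\alpha,w)$ determines the solution, and it lies on an absolutely irreducible plane curve of bounded degree whose degree in $w$ is at least $2$. If this curve is not defined over $\Q$, then it has $O(1)$ rational points. Otherwise we apply \cite[Theorem 15]{HB}. It bounds the number of integral points with $|\alpha|\leq B_1$ and $|w|\leq B_2$ by
\[
O\big(B^\eps\exp(\log B_1\log B_2/\log B)\big),
\]
where $B$ is the largest value of $B_1^iB_2^j$ over the monomials $\alpha^iw^j$ of the equation. The implied constant depends only on $\eps$ and the degree. We take $B_1=X$ and $B_2=X^{O(C)}$, and we note that $B\geq B_2^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{ModerateCount}}
Each $x\leq X^{2/r}$ belongs to $O(X^{1/2})$ solutions, and each larger $x$ belongs to $O(1)$ solutions. Hence $O(X^{0.96})$ solutions have $x\leq16(8X)^{0.96}$. We cover the remaining range by $O(\log X)$ intervals $[T,T^{1+\eta}]$, each with $S\geq0.48$.

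Suppose that $S\leq10^5$. We use Case A, which requires $O(X^{0.48})$ clusters. Fix one of them, and let $\partial:=2x\partial_x+ry\partial_y+v\partial_v$. By Lemma~\ref{AuxOne}, its points $(x,y,v)$ are common zeros of the polynomials $\partial^i\partial_v^jF$ with $i+j\leq I$. These polynomials have bounded degree, so their zero set has $O(1)$ irreducible components, each of bounded degree. By Lemmas~\ref{NoExceptional} and \ref{Zero}~(1), the ratio $y^2/x^r$ is constant on each two-dimensional component, which therefore contains at most one primitive solution. Applying Lemma~\ref{Curves} to the curves, we find that the cluster has $O(X^{1/2+\eps})$ elements.

Suppose that $S>10^5$. We use Case B, which requires $O(X^{0.98})$ clusters. Here $W\geq10^6I$, and so Lemma~\ref{Zero}~(2) applies with $J=\lfloor W/200\rfloor$. By Lemma~\ref{NoExceptional} there are no exceptional curves. Distinct primitive solutions lie in distinct fibers, so each cluster has $O(1)$ elements.

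In both cases the interval contains $O(X^{0.98+\eps})$ primitive solutions. \qed

\section{Integral points of large height}\label{Large}

The term $W\log W$ in (\ref{SupOne}) defeats the preceding argument once $\log x$ is a large power of $X$. We avoid it by working with the invariants of a finite group.

\begin{prop}\label{LargeCount}
For $0<\eps\leq1/2$, there are $O_\eps(X^{1+\eps}\log X)$ primitive solutions with $x>\exp(X^{1/12})$.
\end{prop}

By (\ref{ESbound}), there are $O(X^{1/2+\eps})$ solutions for which $\alpha$ is a square, and we discard them. The theory of linear forms in logarithms (see, for example, \cite[Theorem 2.2]{BEG}) shows that every solution has $\log x\leq X^{O(1)}$. Put $\eta:=\eps/200$. It suffices to show that $O_\eps(X^{1+\eps})$ of the remaining primitive solutions satisfy
\begin{equation}\label{Window}
T\leq x\leq T^{1+\eta},
\end{equation}
for any given $T\geq\exp(X^{1/12})$. We put
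\[
H:=\frac r2\log T-\log X,\qquad Z:=12X^{1/4},\qquad\rho:=ZX^{-1-\eps}.
\]

\subsection{A dihedral descent}
Let $\mathcal G$ be the dihedral group of order $2r$ that acts on quadruples through the maps
\[
(\gamma,\gamma',\mu,\mu')\mapsto(\zeta^{-1}\gamma,\zeta\gamma',\zeta\mu,\zeta^{-1}\mu')\quad(\zeta^r=1),
\qquad(\gamma,\gamma',\mu,\mu')\mapsto(\gamma',\gamma,\mu',\mu).
\]
In this section we use the coordinates
\[
R:=\gamma+\gamma',\qquad Q:=\gamma-\gamma',\qquad\sigma:=\frac{\mu-\mu'}{\mu+\mu'}.
\]

\begin{lem}\label{Descent}
To each of our solutions we can attach a quadruple $(\gamma,\gamma',\mu,\mu')$ of nonzero algebraic integers in $\C$ so that the following are true.
\begin{enumerate}
\item Every Galois conjugate of the quadruple lies in its $\mathcal G$-orbit.
\item The number $R$ is real, and we have $|R|,|Q|\leq Z/2$, $|\sigma|\leq e^{-H}$, and $|\mu+\mu'|^r\leq e^{(1+2\eta)H}$.
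\item Distinct solutions have distinct ratios $\mu/\mu'$ and distinct pairs $(\gamma,\gamma')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K:=\Q(\sqrt\alpha)\subset\C$, and denote its conjugation by a prime. Put $\beta:=y+\sqrt\alpha$, so that $\beta\beta'=x^r$. Define
\[
\mathfrak a:=\prod_{\mathfrak p}\mathfrak p^{\lceil\ord_{\mathfrak p}(\beta)/r\rceil}.
\]
For every prime $p$ we have $\ord_p(N\mathfrak a)<\ord_p(x)+2$. If $p\nmid\gcd(x,2y)$, then no prime above $p$ divides both $\beta$ and $\beta'$, and so $\ord_p(N\mathfrak a)=\ord_p(x)$. Let $g$ be the product of the odd primes dividing $\gcd(x,y)$. Then $N\mathfrak a\leq2gx$. Since $g^2\mid\alpha$, the discriminant satisfies $|d_K|\leq4X/g^2$. Minkowski's theorem gives a nonzero $\lambda\in\mathfrak a$ with
\[
|\lambda|,\ |\lambda'|\leq|d_K|^{1/4}(N\mathfrak a)^{1/2}\leq2X^{1/4}x^{1/2}.
\]
Let $\mu$ and $\mu'$ be the $r$th roots of $\beta$ and $\beta'$ closest to $\sqrt x$. Then $\mu\mu'=x$. Put $\gamma:=\lambda/\mu$ and $\gamma':=\lambda'/\mu'$. These are algebraic integers, because $\beta$ divides $\lambda^r$.

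An automorphism that fixes $K$ multiplies $\mu$ by an $r$th root of unity, and $\mu'$ by its inverse. Any other automorphism also interchanges the primed and unprimed numbers. This proves (1).

The numbers $\gamma$ and $\gamma'$ are real if $\alpha>0$, and they are complex conjugates if $\alpha<0$. Moreover, $\mu/\sqrt x$ and $\mu'/\sqrt x$ are $1+O(X^{1/2}x^{-r/2})$. Together with (\ref{Window}), this proves (2).

The ratio $\mu/\mu'$ determines $(\beta+\beta')^2/\beta\beta'=4y^2/x^r$, and hence the primitive solution. To finish (3), we first show that $\gamma^r\neq\gamma'^r$. If they were equal, then
\[
(\lambda-\lambda')\cdot\frac{\lambda^r-\lambda'^r}{\lambda-\lambda'}=2\gamma^r\sqrt\alpha
\]
would be nonzero and at most $X^r$ in absolute value. The square of each factor is a nonzero rational integer, so each factor would be at most $X^r$. On the other hand $|\gamma|^2=|\gamma\gamma'|\geq1$, so $|\lambda|\gg\sqrt x$. Thus $\lambda'/\lambda$ would be close to $1$, and the second factor would be $\gg x^{(r-1)/2}$. This is a contradiction.

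It follows that $K=\Q(\gamma^r)$. Hence two distinct solutions with the same pair $(\gamma,\gamma')$ have the same field $K$. The square of
\[
\lambda_1\lambda_2'-\lambda_1'\lambda_2=\tfrac12\gamma\gamma'(\mu_1+\mu_1')(\mu_2+\mu_2')(\sigma_1-\sigma_2)
\]
is then a nonzero rational integer. However, the right side is $O(X^{1/2}T^{1+\eta}e^{-H})$, which is less than $1$.
\end{proof}

A \emph{cluster} is now the set of our solutions with $|R-R_0|\leq\rho/2$, for a given real $R_0$ with $|R_0|\leq Z/2$. All of our solutions are covered by $O(X^{1+\eps})$ clusters. We shall show that each cluster has $O_\eps(1)$ elements.

\subsection{The auxiliary polynomial}
Fix an integer $d$ that is large in terms of $\eps$, and put
\[
U:=dH,\qquad D:=\lfloor4U/\log X\rfloor.
\]
Note that $D\to\infty$ with $X$. If $F(\gamma,\gamma',\mu,\mu')$ is a polynomial that is homogeneous of degree $rd$ in $(\mu,\mu')$, then we define a polynomial $F^*$ by
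\[
F=(\mu+\mu')^{rd}F^*(R,Q,\sigma).
\]
We write $|F|$ for the maximum of $|F^*|$ on the complex polydisc
\[
|R-R_0|\leq\rho,\qquad|Q|\leq Z,\qquad|\sigma|\leq e^{-H}.
\]

\begin{lem}\label{AuxTwo}
There is a nonzero $\mathcal G$-invariant $F\in\Z[\gamma,\gamma',\mu,\mu']$, of degree at most $D$ in $(\gamma,\gamma')$ and homogeneous of degree $rd$ in $(\mu,\mu')$, with $|F|\leq e^{-(1+\eps/4)U}$.
\end{lem}

\begin{proof}
Let $0\leq m\leq D$. The monomial $\gamma^j\gamma'^{m-j}\mu^l\mu'^{rd-l}$ is fixed by the rotations in $\mathcal G$ exactly when $2l\equiv2j-m\pmod r$. Each $j$ allows at least $d$ values of $l$. Taking orbit sums, we get at least $d(m+1)/2$ independent invariants of degree $m$ in $(\gamma,\gamma')$. For each of them, $2^{m+rd}F^*$ has integer coefficients of size $e^{O(D)}$. It only involves monomials $R^{m-q}Q^q\sigma^i$ with $q\equiv i\pmod2$.

On combinations of these invariants we impose the condition
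\begin{equation}\label{Kill}
\text{the coefficient of }R^{m-q}Q^q\sigma^i\text{ vanishes whenever }i<2dq/D.
\end{equation}
This amounts to at most $\sum_{q\leq m}(dq/D+1)=(m+1)(dm/2D+1)$ linear equations. The space of solutions therefore has dimension at least
\[
M_m:=\Big\lfloor(m+1)\Big(\frac d2\Big(1-\frac mD\Big)-1\Big)\Big\rfloor_+.
\]
There are $O(dD)$ equations, with integer coefficients of size $e^{O(D)}$. By the Bombieri--Vaaler form of Siegel's lemma \cite{BV}, the solution space has a basis of integer vectors whose heights have product $e^{O(dD^2)}$. We keep $M_m$ of them.

Doing this for every $m$, we obtain independent invariants $F_1,\dots,F_M$ that satisfy (\ref{Kill}). Their degrees $m_j$ in $(\gamma,\gamma')$ and their logarithmic heights $h_j$ satisfy
\[
M=(1+O(1/d))\frac{dD^2}{12},\qquad\frac1M\sum_j m_j=(1+O(1/d))\frac D2,\qquad\frac1M\sum_j h_j=O(D).
\]

Substitute $R=R_0+\rho z_1$, $Q=Zz_2$, and $\sigma=e^{-H}z_3$ in $F_j^*$. The monomials $z_1^az_2^qz_3^i$ that occur have $a,q\leq D$ and $i\leq rd$, so there are $O(M)$ of them. By (\ref{Kill}), they also have
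\[
q\leq Di/2d\qquad\text{and}\qquad q\equiv i\pmod2.
\]
The coefficient of such a monomial is at most $e^{b_j-w}$ in absolute value, where
\[
b_j=\tfrac14m_j\log X+h_j+O(D),\qquad w=(1+\eps)a\log X+Hi.
\]
The average of the $b_j$ is $U/2+O(U/d+D)$. Each $i$ allows at most $Di/4d+1$ values of $q$. Up to a factor $1+O(1/d)$, the sum $\sum(2U-w)_+$ is therefore at most
\[
\int_0^\infty\!\!\int_0^\infty\frac{Di}{4d}\big(2U-(1+\eps)a\log X-Hi\big)_+\,da\,di
=\frac{D}{4d}\cdot\frac{(2U)^4}{24H^2(1+\eps)\log X}=\frac{dDU^2}{6(1+\eps)\log X}.
\]
After division by $M$, this becomes $U/(2+2\eps)+O(U/d)$. Lemma~\ref{Small}, with $Y=2U$, gives a nonzero integer combination $F$ of the $F_j$ for which
\begin{equation}\label{Critical}
\log|F|\leq\frac U2-2U+\frac{U}{2(1+\eps)}+O(U/d+D).
\end{equation}
The main term is at most $-(1+\eps/3)U$, and $D=O(U/\log X)$. The lemma follows for large $d$ and $X$.
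\end{proof}

To apply the zero estimate, we must remove the factors of $F$ that do not involve $(\mu,\mu')$. The next lemma shows that this costs almost nothing.

\begin{lem}\label{Content}
Write $F=CF_0$, where $C\in\Z[\gamma,\gamma']$ is the greatest common divisor of the coefficients of $F$ as a form in $(\mu,\mu')$. Then $F_0$ is $\mathcal G$-invariant up to sign, and $|F_0|\leq e^{-(1+\eps/5)U}$.
\end{lem}

\begin{proof}
The complex span of the coefficients of $F$ is stable under $\mathcal G$. Hence $\mathcal G$ acts on $C$ through a character, which has order at most $2$ because $r$ is odd. This proves the first claim. It also shows that $C^2=P(A,B)$, where $A:=\gamma\gamma'$, $B:=\gamma^r+\gamma'^r$, and $P\neq0$ has integer coefficients.

We claim that $|C|\geq1$ somewhere on the bidisc $|R-R_0|\leq\rho$, $|Q|\leq Z$. Write $B=\Phi(R,A)$, where $\Phi$ is the Dickson polynomial of degree $r$. As a polynomial in $A$, the derivative $\Phi_R(R_0,A)$ has degree $(r-1)/2$ and leading coefficient $\pm r$. Hence the disc $|A|\leq Z^2/8$ contains a disc of radius $1$ on which $|\Phi_R(R_0,A)|\gg Z^{r-1}$.

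On any disc of radius $1$, a polynomial in one variable attains an absolute value at least that of its leading coefficient. We apply this first to the leading coefficient of $P$ with respect to $B$, and then to $P$ itself. This gives an $A$ in our disc, and a $B$ with $|B-\Phi(R_0,A)|\leq1$, for which $|P(A,B)|\geq1$. The equation $\Phi(R,A)=B$ has a root with
\[
|R-R_0|\leq r/|\Phi_R(R_0,A)|\ll Z^{1-r},
\]
and this is less than $\rho$. Moreover $|Q|^2=|R^2-4A|\leq Z^2$. The claim follows.

For polynomials in two variables and the supremum norm on a bidisc, Gelfond's inequality states that $\|P_1\|\,\|P_2\|\leq4^{\deg P_1P_2}\|P_1P_2\|$. Applying it for each fixed $\sigma$, we get $|F_0|\leq4^D|F|$. This suffices, since $D=O(U/\log X)$.
\end{proof}

\subsection{Proof of Proposition~\ref{LargeCount}}
Put $J:=\lceil\eta D\rceil$. Take a solution in the cluster, and let $j+j'<2J$. Consider the value of
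\[
\frac{1}{j!\,j'!}\,\partial_\gamma^{j}\partial_{\gamma'}^{j'}F_0
\]
at its quadruple. This is an algebraic integer. Moving $\gamma$ and $\gamma'$ by at most $\rho/4$ keeps $(R,Q,\sigma)$ inside the polydisc. By Lemma~\ref{Descent}~(2), Lemma~\ref{Content}, and Cauchy's inequality, the value has modulus at most
\[
e^{(1+2\eta)U}e^{-(1+\eps/5)U}(4/\rho)^{2J}\leq e^{(34\eta-\eps/5)U}<1.
\]
Here we used $4/\rho\leq X^2$ and $J\log X\leq8\eta U$.

By Lemma~\ref{Descent}~(1) and the invariance of $F_0$ up to sign, each Galois conjugate of this value is a root of unity times a value of the same kind, with $j$ and $j'$ possibly interchanged. So all of its conjugates have modulus less than $1$, and the value is zero.

We apply Lemma~\ref{Zero} to $\cP=\PP^1\times\PP^2$ and $\cU=\PP^1\times\C^2$, with coordinates $(\mu:\mu')$ and $(\gamma,\gamma')$. We take $W=D$ and $I=rd$, and we use the operators $\partial_\gamma$ and $\partial_{\gamma'}$. The hypothesis holds because $F_0$ has no nonconstant factor in $\C[\gamma,\gamma']$, and the conditions on $J$ hold because $D\to\infty$. We have just shown that $\ord_PF_0\geq2J$ at each point of the cluster. By Lemma~\ref{Descent}~(3), these points lie in distinct fibers. Hence at most $11rd/\eta^2$ of them lie on no exceptional curve.

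An exceptional curve has the form $\PP^1\times\{P_0\}$, where every coefficient of $F_0$ vanishes to order at least $J$ at $P_0\in\C^2$. Two general linear combinations of these coefficients are coprime. By B\'ezout's theorem, there are at most $D^2/J^2\leq\eta^{-2}$ such points $P_0$. By Lemma~\ref{Descent}~(3), each of them accounts for at most one solution. Thus the cluster has $O_\eps(1)$ elements, as required. \qed

\begin{remark}
With $O(X^L)$ clusters in place of $O(X^{1+\eps})$, the main term of (\ref{Critical}) is $-(\frac32-\frac1{2L})U$. It has to beat the factor $|\mu+\mu'|^{rd}$, whose logarithm is about $U$. This happens exactly when $L>1$.
\end{remark}

\section{Proofs of Theorems~\ref{Tau}, \ref{General}, and \ref{Points}}\label{Proofs}

\begin{proof}[Proof of Theorem~\ref{Points}]
There are $O(X^{1/2+1/r})$ pairs with $x\leq0$ or $y=0$, so it suffices to count solutions. Propositions~\ref{ModerateCount} and \ref{LargeCount} show that $O(X^{1+\eps})$ solutions are primitive. Every solution has the form $(m^2x_0,m^ry_0)$, where $m\geq 1$ is an integer and $(x_0,y_0)$ is a primitive solution with $|y_0^2-x_0^r|\leq X/m^{2r}$. Summing $(X/m^{2r})^{1+\eps}$ over $m$ proves (1).

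For (2), Proposition~\ref{ModerateCount} shows that the integers $m\leq X^{0.005}$ contribute $O(X^{0.99})$ solutions. The larger $m$ contribute $O(X^{1+\eps-0.005(2r-1)})=O(X^{0.9})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Tau} and \ref{General}]
Since $\tau(p)$ is even for every prime $p$, Theorem~\ref{Tau} is a special case of Theorem~\ref{General}. Put $r:=2k-1$. We claim that there are $O(X^{1+\eps})$ prime powers $p^m$ for which $a_f(p^m)$ is odd and $|a_f(p^m)|\leq X$, and that $O(X^{0.99})$ of them are at most $\exp(X^{1/12})$.

If $p\mid N$, then $|a_f(p^m)|$ is $0$ or $p^{(k-1)m}$, and these primes contribute $O(\log X)$. If $p\nmid N$, then
\[
a_f(p^m)=\frac{\alpha_p^{m+1}-\beta_p^{m+1}}{\alpha_p-\beta_p},
\]
where $\alpha_p$ and $\beta_p$ are the complex conjugate roots of $t^2-a_f(p)t+p^r$. The ratio $\alpha_p/\beta_p$ has logarithmic height $O(\log p)$. When $a_f(p^m)\neq0$, the theorem of Baker and W\"ustholz \cite{BW} gives
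\[
|a_f(p^m)|\geq p^{rm/2-O(\log(m+1))}.
\]
This exceeds $p^m$ for $m$ larger than a constant $m_0\geq2$. Such $m$ contribute $O(X^{1/2})$. We may now assume that $m\leq m_0$ and, after discarding $O(1)$ prime powers, that $p\nmid2N$. As $a_f(p)$ is even, the Hecke recurrence shows that $m$ is even. Put $y:=a_f(p)$ and $w:=p^r$.

Suppose that $m\geq6$. As in \cite{BCOT}, we have
\[
a_f(p^m)=\prod_{j=1}^{m/2}\Big(y^2-4w\cos^2\frac{\pi j}{m+1}\Big).
\]
This is a nonzero value at $(y^2,w)$ of a binary form with $m/2\geq3$ distinct linear factors. By Roth's theorem it is $\gg w^{1/2}$ in absolute value. Hence $p\ll X^{2/r}$.

Suppose that $m=4$, so that $\alpha:=a_f(p^4)=y^4-3y^2w+w^2$. Then $(5y^2,\,5y(2w-3y^2))$ is an integral point on the elliptic curve $y_1^2=x_1^3+20\alpha x_1$. This curve has integral $j$-invariant, and descent via $2$-isogeny shows that its rank is $O(1+\omega(\alpha))$. For a curve over $\Q$ with integral $j$-invariant, Silverman \cite{Silverman} bounds the number of $\mathcal S$-integral points on a minimal model by $C^{1+\mathrm{rank}+\#\mathcal S}$, with $C$ absolute. We let $\mathcal S$ consist of the primes dividing $30\alpha$. It follows that each $\alpha$ arises from $O(|\alpha|^\eps)$ values of $y$, and hence from $O(|\alpha|^\eps)$ primes $p$. The total is $O(X^{1+\eps})$.

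Suppose further that $p\leq\exp(X^{1/12})$. With $\varphi:=(1+\sqrt5)/2$, the element $y^2-w\varphi^2$ has norm $\alpha$. We can therefore write
\[
y^2-w\varphi^2=\varphi^j(A+B\varphi)
\]
with integers $A,B\ll X^{1/2}$ and $j\ll X^{1/12}$. Taking coordinates in the basis $1,\varphi^2$ of $\Z[\varphi]$, we find that $y^2=c_jA+c_{j+1}B$. Here the integers $c_j$ and $c_{j+1}$ depend only on $j$, and they are not both zero. Bombieri, Granville, and Pintz \cite{BGP} proved that a nonconstant arithmetic progression of length $M$ contains $O(M^{2/3+\eps})$ squares. Each $j$ thus allows $O(X^{1/2+1/3+\eps})$ pairs $(A,B)$, and the total is $O(X^{11/12+\eps})$.

Finally, for $m=2$ we have $a_f(p^2)=y^2-p^r$, and Theorem~\ref{Points} applies. This proves the claim.

By the claim, the sum of $|a_f(p^m)|^{-s}$ over the prime powers with $a_f(p^m)$ odd converges for every $s>1$. By multiplicativity, so does
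\[
\sum_{a_f(n)\text{ odd}}|a_f(n)|^{-s}=\prod_p\Bigg(1+\sum_{\substack{m\geq1\\ a_f(p^m)\text{ odd}}}|a_f(p^m)|^{-s}\Bigg).
\]
Taking $s=1+\eps$ gives (1). If $|a_f(n)|=\ell$ is an odd prime, then $|a_f(p^m)|=\ell$ for some prime power $p^m$ exactly dividing $n$. The second part of the claim now gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D. K. Angdinata et al., \emph{ABC implies that Ramanujan's tau function misses almost all primes}, arXiv:2603.29970.

\bibitem{BW} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{BCOT} J. S. Balakrishnan, W. Craig, K. Ono, and W.-L. Tsai, \emph{Variants of Lehmer's speculation for newforms}, Adv. Math. \textbf{428} (2023), 109141.

\bibitem{BGPS} M. A. Bennett, A. Gherga, V. Patel, and S. Siksek, \emph{Odd values of the Ramanujan tau function}, Math. Ann. \textbf{382} (2022), 203--238.

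\bibitem{BEG} A. B\'erczes, J.-H. Evertse, and K. Gy\H{o}ry, \emph{Effective results for hyper- and superelliptic equations over number fields}, Publ. Math. Debrecen \textbf{82} (2013), 727--756.

\bibitem{Bombieri} E. Bombieri, \emph{On the Thue--Siegel--Dyson theorem}, Acta Math. \textbf{148} (1982), 255--296.

\bibitem{BGP} E. Bombieri, A. Granville, and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. \textbf{66} (1992), 369--385.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BV} E. Bombieri and J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{Elkies} N. D. Elkies, \emph{Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction}, Algorithmic Number Theory (Leiden, 2000), Lecture Notes in Comput. Sci. \textbf{1838}, Springer, 2000, 33--63.

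\bibitem{EPW} J. Ellenberg, L. B. Pierce, and M. M. Wood, \emph{On $\ell$-torsion in class groups of number fields}, Algebra Number Theory \textbf{11} (2017), 1739--1778.

\bibitem{ES} J.-H. Evertse and J. H. Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 237--248.

\bibitem{Faltings} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.

\bibitem{HB} D. R. Heath-Brown, \emph{Counting rational points on algebraic varieties}, Analytic Number Theory, Lecture Notes in Math. \textbf{1891}, Springer, 2006, 51--95.

\bibitem{HBpowers} D. R. Heath-Brown, \emph{Sums and differences of three $k$th powers}, J. Number Theory \textbf{129} (2009), 1579--1594.

\bibitem{Lehmer} D. H. Lehmer, \emph{The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. \textbf{14} (1947), 429--433.

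\bibitem{Mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem{MMS} M. R. Murty, V. K. Murty, and T. N. Shorey, \emph{Odd values of the Ramanujan $\tau$-function}, Bull. Soc. Math. France \textbf{115} (1987), 391--395.

\bibitem{Philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem{Silverman} J. H. Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

\bibitem{Xiong} B. Xiong, \emph{Prime values of Ramanujan's tau function}, arXiv:2311.12073.

\end{thebibliography}

\end{document}
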